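\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\muhflz{$\mu$HFL(Z)}
\newcommand\Int{\mathtt{Int}}
\newcommand\ord{\mathtt{ord}}
\newcommand\true{\mathtt{true}}
\newcommand\false{\mathtt{false}}
\newcommand\LFP{\mathbf{LFP}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\K{\mathcal{K}}
\newcommand\Pow{\mathcal{P}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\seq[1]{\widetilde{#1}}

\title{On Order Reduction for Higher-Order May-Reachability:\\ A Short Semantic Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asada, Katsura and Kobayashi proved that reachability games for order-$n$
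programs with integers and may-reachability for order-$(n+1)$ programs are
reducible to each other in polynomial time. We give a short proof of their
theorem. For the harder, order-decreasing direction, we use a new translation
with only two non-trivial clauses, which replace a predicate argument by a flag
and a tuple of integers. Its correctness follows from one logical relation on
the standard semantics of higher-order fixpoint logic. The proof also removes
two assumptions of the original theorem: inputs need not be $\beta$-normal, and
their types need not have bounded size.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns two problems about simply-typed, call-by-name programs with
integers, recursion and non-deterministic choice. In a \emph{reachability game},
each choice is either angelic or demonic, and we ask whether the angelic player
can force the program to a given target. \emph{May-reachability} is the case
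without demonic choices. Asada, Katsura and Kobayashi~\cite{AKK} showed that
demonic choice can be traded for one level of type order, by polynomial-time
translations in both directions. They work in the fixpoint logic \muhflz{},
where games correspond to arbitrary formulas and may-reachability to
\emph{disjunctive} ones.

The order-increasing direction is easy, and we keep their argument for it.
Almost all the work in~\cite{AKK} goes into the order-decreasing direction.
There, the input is normalized to a system of equations, and every subformula is
translated to a tuple of formulas, whose components record which predicate is
eventually called and how it was passed. Correctness is reduced to
recursion-free systems by finite approximation. That case is then handled by a
calculus of explicit substitutions and a long subject reduction proof.

We replace both the translation and its proof. In our translation, a caller
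guesses the one tuple of integers, if any, on which a predicate argument will be
used. It tests the predicate on that tuple, and passes the guess instead of the
predicate. This adapts an idea of Parys~\cite{Parys20,Parys21} for grammars
without data. For correctness, we relate a value of the source formula to a
\emph{sequence} of values of the target formula. At the type of propositions,
the relation says that the former is the join of the latter. The only
non-routine step is Lemma~\ref{lem:key}, whose proof takes two paragraphs. No
normal form, operational semantics or approximation of fixpoints is needed.

Section~\ref{sec:pre} recalls the logic and states the theorem.
Sections~\ref{sec:up} and~\ref{sec:down} prove its two directions.
Section~\ref{sec:related} compares the proof with earlier work, and
Section~\ref{sec:conc} concludes.

\section{\muhflz{} and Reachability Problems}
\label{sec:pre}

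The definitions in this section are those of~\cite{AKK}.

\subsection{Syntax}

Types $\kappa$, predicate types $\tau$, formulas $\varphi$ and integer
expressions $e$ are generated as follows, where $c$ is an integer constant.
\begin{align*}
\kappa &::= \Int \mid \tau
\qquad\quad
\tau ::= \star \mid \kappa\to\tau
\qquad\quad
e ::= c \mid x \mid e_1+e_2 \mid e_1\times e_2\\
\varphi &::= x \mid e_1\le e_2 \mid \varphi_1\lor\varphi_2
 \mid \varphi_1\land\varphi_2 \mid \lambda x^\kappa.\varphi
 \mid \varphi_1\,\varphi_2 \mid \varphi\,e \mid \mu x^\tau.\varphi
\end{align*}
We let $\alpha$ range over both formulas and integer expressions, and assume
throughout that they are well typed. The judgment $\K\vdash\alpha:\kappa$ is
that of the simply-typed $\lambda$-calculus, with $\star$ the type of
propositions. The body of an abstraction must have a predicate type, and
$\K\vdash\mu x^\tau.\varphi:\tau$ holds when $\K,x:\tau\vdash\varphi:\tau$.

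The \emph{order} of a type is given by
\[
\ord(\Int)=-1,\qquad \ord(\star)=0,\qquad
\ord(\kappa\to\tau)=\max(\ord(\kappa)+1,\ \ord(\tau)).
\]
We write $\Int^\ell\to\tau$ for $\Int\to\cdots\to\Int\to\tau$ with $\ell\ge0$
integer arguments. The types of order $0$ are exactly the types
$\Int^\ell\to\star$. The \emph{order of a formula} is the largest $\ord(\tau)$
among its subformulas $\mu x^\tau.\psi$, or $0$ if there are none. A formula is
\emph{disjunctive} if each of its conjunctions has the form
$e_1\le e_2\land\psi$.

We abbreviate $0\le0$ by $\true$ and $1\le0$ by $\false$, and use $=$, $<$, $>$
and subtraction as the obvious abbreviations. A tilde denotes a finite sequence.

\subsection{Semantics}

Each type $\kappa$ denotes a poset $(D_\kappa,\sqsubseteq)$. Here $D_\Int$ is
$\Z$ with the discrete order, $D_\star=\{\bot,\top\}$ with
$\bot\sqsubseteq\top$, and $D_{\kappa\to\tau}$ consists of the monotone
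functions from $D_\kappa$ to $D_\tau$, ordered pointwise. Each $D_\tau$ is a
complete lattice, and joins of functions are computed pointwise. We identify
$D_{\Int^\ell\to\star}$ with the powerset $\Pow(\Z^\ell)$, also when $\ell=0$.

Let $\LFP(F)$ be the least fixpoint of a monotone map $F$ on a complete lattice.
By the Knaster--Tarski theorem, it is also the least $a$ with
$F(a)\sqsubseteq a$. Suppose $\K\vdash\alpha:\kappa$, and let $\rho$ be a
valuation for $\K$, i.e., $\rho(x)\in D_{\K(x)}$ for each variable $x$ of $\K$.
The value $\sem{\alpha}\rho\in D_\kappa$ is defined by giving arithmetic, $\le$,
$\lor$ and $\land$ their usual meanings, and by
\begin{align*}
\sem{x}\rho&=\rho(x), &
\sem{\lambda x.\varphi}\rho&=\bigl(a\mapsto\sem{\varphi}\rho\{x\mapsto a\}\bigr),\\
\sem{\varphi\,\alpha}\rho&=(\sem{\varphi}\rho)(\sem{\alpha}\rho), &
\sem{\mu x.\varphi}\rho&=\LFP\bigl(a\mapsto\sem{\varphi}\rho\{x\mapsto a\}\bigr).
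\end{align*}
As usual, $\sem{\varphi}\rho$ is monotone in $\rho$, and
$\sem{[\psi/x]\varphi}\rho=\sem{\varphi}\rho\{x\mapsto\sem{\psi}\rho\}$.
We omit $\rho$ for closed formulas. A closed formula $\varphi:\star$ is
\emph{valid} if $\sem{\varphi}=\top$.

Integer quantifiers can be defined by a fixpoint of order $0$, with $x$ fresh:
\[
\exists z.\psi \ :=\
\bigl(\mu x^{\Int\to\star}.\lambda z.\,\psi\lor x\,(z-1)\lor x\,(z+1)\bigr)\,0 .
\]
Indeed, this fixpoint is $\emptyset$ if no integer $z$ satisfies $\psi$.
Otherwise it is non-empty and closed under successor and predecessor, so it is
$\Z$.

Both directions use the following standard induction principle. Closure under
joins always includes the empty join.

\begin{lemma}
\label{lem:lfp}
Let $F$ be a monotone map on a complete lattice $L$. If $R\subseteq L$ is closed
under joins and under $F$, then $\LFP(F)\in R$.
\end{lemma}
\begin{proof}
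Let $a$ be the join of $\{r\in R\mid r\sqsubseteq\LFP(F)\}$. Then $a$ belongs to
this set, and hence so does $F(a)$. Thus $F(a)\sqsubseteq a$, which gives
$\LFP(F)\sqsubseteq a$. Therefore $\LFP(F)=a\in R$.
\end{proof}

We apply the lemma to a relation $R$ on a product of lattices, with $F$ acting
on each component separately. In that case $\LFP(F)$ is the tuple of the least
fixpoints of the components.

\subsection{Relationship with Reachability Problems}

A program can be read as a formula of the same order. The target becomes $\true$
and normal termination becomes $\false$. Angelic choice, demonic choice and
recursion become $\lor$, $\land$ and $\mu$, and
$\mathbf{assume}(e_1\le e_2)$ becomes a guard $e_1\le e_2\land\cdots$.
The angelic player wins exactly when this formula is valid~\cite{WTOK}; see
\cite[Section~2.3]{AKK}. Programs without demonic choice give disjunctive
formulas. This correspondence explains our section titles, but the proofs do
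not use it.

\subsection{Main Theorem}

The size $|\varphi|$ of a formula is the length of its syntax, including the
type annotations on binders.

\begin{theorem}
\label{th:main}
There are translations $(\cdot)^\#$ and $(\cdot)^\flat$, computable in
polynomial time, such that the following hold for every $n\ge0$ and every closed
formula $\varphi:\star$.
\begin{enumerate}
\item[(i)] If $\varphi$ has order $n$, then $\varphi^\#:\star$ is closed,
disjunctive and of order at most $n+1$, and $\sem{\varphi^\#}=\sem{\varphi}$.
\item[(ii)] If $\varphi$ is disjunctive and has order $n+1$, then
$\varphi^\flat:\star$ is closed and of order $n$, and
$\sem{\varphi^\flat}=\sem{\varphi}$.
\end{enumerate}
\end{theorem}

The main theorem of~\cite[Section~2.4]{AKK} is this statement under two further
assumptions: the size of types is a fixed parameter, and the input in (ii) is
$\beta$-normal. We prove (i) as Theorem~\ref{th:up} and (ii) as
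Theorem~\ref{th:down}.

\section{From Order-$n$ Games to Order-$(n+1)$ May-Reachability}
\label{sec:up}

The translation and the logical relation in this section are from
\cite[Section~3]{AKK}; we include them for completeness. A proposition $a$ is
represented by the function $t\mapsto a\land t$, so that conjunction becomes
composition. Put
\[
\Int^\#=\Int,\qquad \star^\#=\star\to\star,\qquad
(\kappa\to\tau)^\#=\kappa^\#\to\tau^\#.
\]
Let $\varphi^\#=\varphi^\circ\,\true$, where, with $t$ fresh,
\begin{gather*}
(e_1\le e_2)^\circ=\lambda t^\star.\,e_1\le e_2\land t,\\
(\varphi_1\lor\varphi_2)^\circ=\lambda t^\star.\,\varphi_1^\circ\,t\lor\varphi_2^\circ\,t,
\qquad
(\varphi_1\land\varphi_2)^\circ=\lambda t^\star.\,\varphi_1^\circ\,(\varphi_2^\circ\,t).
\end{gather*}
The map $(\cdot)^\circ$ fixes variables and integer expressions, and commutes
with application, $\lambda$ and $\mu$, changing each annotation $\kappa$ to
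$\kappa^\#$.

\begin{theorem}
\label{th:up}
The translation $(\cdot)^\#$ is computable in polynomial time and satisfies
Theorem~\ref{th:main}(i).
\end{theorem}
\begin{proof}
Induction on typing derivations shows that $\K\vdash\alpha:\kappa$ implies
$\K^\#\vdash\alpha^\circ:\kappa^\#$, and induction on types gives
$\ord(\tau^\#)=\ord(\tau)+1$. Conjunctions in the output come only from the
clause for $\le$. Thus $\varphi^\#:\star$ is closed, disjunctive and of order at
most $n+1$. It is produced by one traversal, which writes a bounded number of
symbols for each input symbol.

Define ${\sim_\kappa}\subseteq D_\kappa\times D_{\kappa^\#}$ by
\begin{align*}
a\sim_\Int a' &\iff a=a',\\
a\sim_\star g &\iff g(t)=a\sqcap t \text{ for all } t\in D_\star,\\
f\sim_{\kappa\to\tau} g &\iff f(a)\sim_\tau g(a') \text{ whenever } a\sim_\kappa a'.
\end{align*}
Each $\sim_\tau$ is closed under joins: at $\star$ by distributivity, and at
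function types by induction, since joins are pointwise.

We claim that if $\K\vdash\alpha:\kappa$ and $\rho(x)\sim_{\K(x)}\rho'(x)$ for
all $x$, then $\sem{\alpha}\rho\sim_\kappa\sem{\alpha^\circ}\rho'$. The proof is
by induction on $\alpha$. Variables, integer expressions, inequalities,
abstractions and applications follow directly from the definitions. For $\lor$
and $\land$, note that $a_1\sim_\star g_1$ and $a_2\sim_\star g_2$ imply
\[
g_1(t)\sqcup g_2(t)=(a_1\sqcup a_2)\sqcap t,\qquad
g_1(g_2(t))=(a_1\sqcap a_2)\sqcap t.
\]
For $\mu x^\tau.\psi$, the induction hypothesis says that $\sim_\tau$ is closed
under the map
$(a,a')\mapsto(\sem{\psi}\rho\{x\mapsto a\},\ \sem{\psi^\circ}\rho'\{x\mapsto a'\})$,
so Lemma~\ref{lem:lfp} applies. This proves the claim. For closed
$\varphi:\star$, it gives
$\sem{\varphi^\#}=\sem{\varphi^\circ}(\top)=\sem{\varphi}$.
\end{proof}

\section{From Order-$(n+1)$ May-Reachability to Order-$n$ Games}
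\label{sec:down}

We explain the idea in Section~\ref{sec:idea}, define the translation in
Section~\ref{sec:tr}, and prove it correct in Section~\ref{sec:correct}.
Throughout, $s\subseteq_1 y$ means that $s$ is a subset of $y$ with at most one
element.

\subsection{Intuitions for the Order-1 Case}
\label{sec:idea}

Consider a closed disjunctive formula $\lambda k.\varphi$ of type
$(\Int\to\star)\to\star$. As observed in~\cite[Section~4.1]{AKK}, a successful
run of $\varphi$ either never calls $k$, or ends with a single call $k\,u$.
We therefore expect the function $f$ denoted by the formula to satisfy
\begin{equation}
\label{eq:idea}
f(y)=\bigsqcup_{s\subseteq_1 y}f(s)\qquad\text{for all } y\subseteq\Z.
\end{equation}
A set with at most one element can be described by two integers $b$ and $u$: it
is $\{u\}$ if $b\ge1$, and $\emptyset$ otherwise. So we represent $f$ by the
predicate $g$ on integers such that $g\,b\,u$ is the value of $f$ on this set.
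By~\eqref{eq:idea}, $f(y)$ is then equivalent to
\[
\exists b.\exists u.\ (b\le0\lor y\,u)\land g\,b\,u.
\]

We use this representation for functions of order $1$ wherever they occur, and
change nothing else. The difficulty is to justify it when $\varphi$ hands a
closure containing $k$ to a higher-order variable, since \eqref{eq:idea} then
depends on the value of that variable. The logical relation of
Section~\ref{sec:correct} supplies the invariant needed at higher types.

\subsection{Translation for the General Case}
\label{sec:tr}

Call a function type \emph{special} if it has the form
$(\Int^\ell\to\star)\to\tau$ with $\ord(\tau)\le1$, and \emph{ordinary}
otherwise. Types are translated by $\Int^\flat=\Int$, $\star^\flat=\star$, and
\[
(\kappa\to\tau)^\flat=
\begin{cases}
\Int\to\Int^\ell\to\tau^\flat
 &\text{if $\kappa\to\tau$ is special and $\kappa=\Int^\ell\to\star$,}\\
\kappa^\flat\to\tau^\flat &\text{if $\kappa\to\tau$ is ordinary.}
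\end{cases}
\]
Types of order $0$ are unchanged. Also, $\kappa^\flat$ has the same number of
occurrences of base types as $\kappa$, and hence the same size.

\begin{lemma}
\label{lem:order}
For every predicate type $\tau$, $\ord(\tau^\flat)=\max(0,\ord(\tau)-1)$.
\end{lemma}
\begin{proof}
By induction on $\tau$. The case $\star$ is clear, so let $\tau=\kappa\to\tau'$.
If $\kappa=\Int$, then $\ord(\tau)=\ord(\tau')$ and
$\ord(\tau^\flat)=\ord(\tau'^\flat)$. If $\tau$ is special, then $\ord(\tau)=1$
and $\ord(\tau^\flat)=\ord(\tau'^\flat)=0$. Otherwise $\kappa$ is a predicate
type and $\ord(\tau)\ge2$, so that
$\ord(\tau^\flat)=\max(1,\ord(\kappa),\ord(\tau')-1)=\ord(\tau)-1$.
\end{proof}

The translation of formulas has two non-trivial clauses, for abstraction and
application at a special type $(\Int^\ell\to\star)\to\tau$. By
Lemma~\ref{lem:order}, $\tau^\flat=\Int^m\to\star$ for some $m$. Take fresh
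integer variables $b$, $\seq u=u_1\cdots u_\ell$, $\seq v=v_1\cdots v_\ell$ and
$\seq w=w_1\cdots w_m$, and put
\[
\Delta_{b,\seq u}\ :=\
\lambda\seq v.\ 1\le b\land v_1=u_1\land\cdots\land v_\ell=u_\ell .
\]
When $\lambda k.\varphi$, respectively $\varphi_1$, has this special type, we
define
\begin{align}
(\lambda k.\varphi)^\flat
 &=\lambda b.\lambda\seq u.\ [\Delta_{b,\seq u}/k]\varphi^\flat,
 \tag{Abs}\label{tr:abs}\\
(\varphi_1\,\varphi_2)^\flat
 &=\lambda\seq w.\,\exists b.\exists\seq u.\
 (b\le0\lor\varphi_2^\flat\,\seq u)\land\varphi_1^\flat\,b\,\seq u\,\seq w.
 \tag{App}\label{tr:app}
\end{align}
In all other cases, including abstraction and application at ordinary types,
the translation is homomorphic:
\begin{gather*}
x^\flat=x,\qquad e^\flat=e,\qquad (e_1\le e_2)^\flat=(e_1\le e_2),\\
(\varphi_1\lor\varphi_2)^\flat=\varphi_1^\flat\lor\varphi_2^\flat,\qquad
(\varphi_1\land\varphi_2)^\flat=\varphi_1^\flat\land\varphi_2^\flat,\\
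(\lambda x^\kappa.\varphi)^\flat=\lambda x^{\kappa^\flat}.\varphi^\flat,\qquad
(\varphi\,\alpha)^\flat=\varphi^\flat\,\alpha^\flat,\qquad
(\mu x^\tau.\varphi)^\flat=\mu x^{\tau^\flat}.\varphi^\flat.
\end{gather*}

\begin{example}
The running example of~\cite{AKK} is $\psi\,c\,(\lambda r.\,r<c)$, where $\psi$
is the order-$1$ formula
\[
\mu\mathit{sum}.\lambda x.\lambda k.\
x<0\lor(x=0\land k\,0)\lor
\bigl(x>0\land\mathit{sum}\,(x-1)\,(\lambda y.\,k\,(x+y))\bigr).
\]
Up to $\beta$-reduction of integer applications, it is translated to
$\exists b.\exists u.\,(b\le0\lor u<c)\land\psi^\flat\,c\,b\,u$, where
$\psi^\flat$ is the order-$0$ formula
\begin{align*}
&\mu\mathit{sum}.\lambda x.\lambda b.\lambda u.\
 x<0\lor(x=0\land1\le b\land0=u)\\
&\quad{}\lor\bigl(x>0\land\exists b'.\exists u'.\,
 (b'\le0\lor(1\le b\land x+u'=u))\land\mathit{sum}\,(x-1)\,b'\,u'\bigr).
\end{align*}
\end{example}

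\begin{example}
Let $F$ be a variable of the order-$2$ type
$((\Int\to\star)\to\star)\to\star$. Up to the same reductions,
$\lambda k.\,F\,(\lambda q.\,k\,1\lor q\,2)$ is translated to
\[
\lambda b.\lambda u.\,F\,\bigl(\lambda b'.\lambda u'.\,
(1\le b\land1=u)\lor(1\le b'\land2=u')\bigr),
\]
where $F$ now has the order-$1$ type $(\Int^2\to\star)\to\star$. The closure
that captured $k$ now captures $b$ and $u$, so $F$ needs no extra arguments to
keep track of $k$.
\end{example}

\subsection{Correctness}
\label{sec:correct}

\begin{theorem}
\label{th:down}
The translation $(\cdot)^\flat$ is computable in polynomial time and satisfies
Theorem~\ref{th:main}(ii).
\end{theorem}

We first describe the meaning of a translated application. For $b\in\Z$ and
$\seq u\in\Z^\ell$, let $\delta(b,\seq u)$ be $\{\seq u\}$ if $b\ge1$, and
$\emptyset$ otherwise. This is the set denoted by $\Delta_{b,\seq u}$. Given a
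source type $\kappa\to\tau$, and values $g\in D_{(\kappa\to\tau)^\flat}$ and
$y\in D_{\kappa^\flat}$, define $g\cdot y\in D_{\tau^\flat}$ by
\[
g\cdot y=
\begin{cases}
g(y)&\text{if $\kappa\to\tau$ is ordinary,}\\
\bigsqcup\{\,g\,b\,\seq u\mid\delta(b,\seq u)\subseteq y\,\}
 &\text{if $\kappa\to\tau$ is special.}
\end{cases}
\]
The source type will always be clear from the context. Since joins are
pointwise, every family $(g_j)_{j\in J}$ satisfies
\begin{equation}
\label{eq:join}
\Bigl(\bigsqcup_{j\in J}g_j\Bigr)\cdot y=\bigsqcup_{j\in J}(g_j\cdot y).
\end{equation}
In particular, $g\cdot y$ is monotone in $g$. We have
$\delta(b,\seq u)\subseteq y$ exactly when $b\le0$ or $\seq u\in y$, which is
the test in~\eqref{tr:app}. Hence, at both kinds of types,
\begin{equation}
\label{eq:app}
\sem{(\varphi\,\alpha)^\flat}\rho=(\sem{\varphi^\flat}\rho)\cdot(\sem{\alpha^\flat}\rho).
\end{equation}
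The sets $\delta(b,\seq u)$ are exactly the subsets of $\Z^\ell$ with at most
one element. Hence, by~\eqref{tr:abs},
\begin{equation}
\label{eq:abs}
(\sem{(\lambda x.\varphi)^\flat}\rho)\cdot y=
\begin{cases}
\sem{\varphi^\flat}\rho\{x\mapsto y\}&\text{at an ordinary type,}\\
\bigsqcup_{s\subseteq_1y}\sem{\varphi^\flat}\rho\{x\mapsto s\}&\text{at a special type.}
\end{cases}
\end{equation}

We now define a relation
${\approx_\kappa}\subseteq D_\kappa\times(D_{\kappa^\flat})^{\N}$ between source
values and sequences of target values, by induction on $\kappa$. The index $i$
always ranges over $\N$.
\begin{align*}
a\approx_\Int(a_i)_i&\iff a_i=a\text{ for all }i,\\
a\approx_\star(a_i)_i&\iff a=\textstyle\bigsqcup_i a_i,\\
f\approx_{\kappa\to\tau}(g_i)_i&\iff
 f(a)\approx_\tau(g_i\cdot a_i)_i\text{ whenever }a\approx_\kappa(a_i)_i.
\end{align*}

\begin{lemma}
\label{lem:basic}
\textup{(a)} For every predicate type $\tau$, the relation $\approx_\tau$ is
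closed under joins in $D_\tau\times(D_{\tau^\flat})^{\N}$.
\textup{(b)} If $\tau=\Int^\ell\to\star$, then $y\approx_\tau(y_i)_i$ holds if
and only if $y=\bigcup_i y_i$.
\end{lemma}
\begin{proof}
(a) By induction on $\tau$. At $\star$, joins commute with joins. At
$\kappa\to\tau'$, suppose $f^j\approx(g^j_i)_i$ for all $j\in J$, and let
$a\approx_\kappa(a_i)_i$. The induction hypothesis and~\eqref{eq:join} give
\[
\textstyle
\bigl(\bigsqcup_j f^j\bigr)(a)=\bigsqcup_j f^j(a)
\ \approx_{\tau'}\
\bigl(\bigsqcup_j(g_i^j\cdot a_i)\bigr)_i
=\bigl((\bigsqcup_j g_i^j)\cdot a_i\bigr)_i .
\]
(b) By induction on $\ell$. The case $\ell=0$ is the definition. The type
$\Int\to\tau'$ is ordinary, so $y\approx(y_i)_i$ at this type means that
$y(c)\approx_{\tau'}(y_i(c))_i$ for all $c\in\Z$.
\end{proof}

The next lemma is the core of the proof. It lets us pass from the first line
of~\eqref{eq:abs} to the second.

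\begin{lemma}
\label{lem:key}
Let $\tau$ be a predicate type, let $f:\Pow(\Z^\ell)\to D_\tau$, and let
$h_i:\Pow(\Z^\ell)\to D_{\tau^\flat}$ be monotone for each $i$. Suppose that
\begin{equation}
\label{eq:hyp}
\textstyle f\bigl(\bigcup_i y_i\bigr)\approx_\tau\bigl(h_i(y_i)\bigr)_i
\qquad\text{for every sequence $(y_i)_i$ of subsets of $\Z^\ell$.}
\end{equation}
Then, for every such sequence,
\[
\textstyle f\bigl(\bigcup_i y_i\bigr)\approx_\tau
\bigl(\bigsqcup_{s\subseteq_1y_i}h_i(s)\bigr)_i .
\]
\end{lemma}
\begin{proof}
By induction on $\tau$. Fix $(y_i)_i$ and put $y=\bigcup_i y_i$.

Suppose $\tau=\star$. We must show that $f(y)=\top$ if and only if
$h_i(s)=\top$ for some $i$ and some $s\subseteq_1y_i$. The ``if'' direction
follows from the monotonicity of $h_i$ and~\eqref{eq:hyp}. For the converse,
assume $f(y)=\top$. We apply~\eqref{eq:hyp} to three sequences.
\begin{enumerate}
\item Since $y$ is countable, it is the union of a sequence $(s_i)_i$ with
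$s_i\subseteq_1y$ for all $i$. Hence $h_j(s_j)=\top$ for some $j$.
\item The constant sequence $(s_j,s_j,\ldots)$ has union $s_j$. Hence
$f(s_j)=\bigsqcup_i h_i(s_j)=\top$.
\item The sequence $(s_j\cap y_i)_i$ also has union $s_j$. Hence
$h_i(s_j\cap y_i)=\top$ for some $i$.
\end{enumerate}
As $s_j\cap y_i\subseteq_1y_i$, this case is complete.

Suppose $\tau=\kappa\to\tau'$, and let $a\approx_\kappa(a_i)_i$. Put
$f'(z)=f(z)(a)$ and $h'_i(z)=h_i(z)\cdot a_i$ for $z\subseteq\Z^\ell$. Each
$h'_i$ is monotone by~\eqref{eq:join}. By the definition of $\approx_\tau$, the
maps $f'$ and $h'_i$ satisfy~\eqref{eq:hyp} at type $\tau'$. The induction
hypothesis and~\eqref{eq:join} give
\[
\textstyle
f(y)(a)\ \approx_{\tau'}\
\bigl(\bigsqcup_{s\subseteq_1y_i}(h_i(s)\cdot a_i)\bigr)_i
=\bigl((\bigsqcup_{s\subseteq_1y_i}h_i(s))\cdot a_i\bigr)_i,
\]
as required.
\end{proof}

\begin{lemma}
\label{lem:fund}
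Let $\K\vdash\alpha:\kappa$, where $\alpha$ is a disjunctive formula or an
integer expression. Then $\K^\flat\vdash\alpha^\flat:\kappa^\flat$. Moreover,
let $\rho$ be a valuation for $\K$ and $(\rho_i)_i$ a sequence of valuations for
$\K^\flat$, such that $\rho(x)\approx_{\K(x)}(\rho_i(x))_i$ for all $x$. Then
\[
\sem{\alpha}\rho\ \approx_\kappa\ \bigl(\sem{\alpha^\flat}\rho_i\bigr)_i .
\]
\end{lemma}
\begin{proof}
By induction on the typing derivation. The homomorphic clauses clearly preserve
typing. So do \eqref{tr:abs} and~\eqref{tr:app}, since $k$, $\Delta_{b,\seq u}$
and $\varphi_2^\flat$ all have type
$(\Int^\ell\to\star)^\flat=\Int^\ell\to\star$, and $\seq w$ lists the arguments
of $\tau^\flat$. For the second assertion, we go through the cases.
\begin{itemize}
\item \emph{Variable.} This is the assumption on the valuations.

\item \emph{Integer expression or inequality.} All the $\rho_i$ agree with
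$\rho$ on integer variables. Thus $\sem{\alpha^\flat}\rho_i=\sem{\alpha}\rho$
for all $i$, which suffices both at $\Int$ and at $\star$.

\item \emph{Disjunction.} Use the induction hypothesis and
$(\bigsqcup_i a_i)\sqcup(\bigsqcup_i a'_i)=\bigsqcup_i(a_i\sqcup a'_i)$.

\item \emph{Conjunction.} As $\alpha$ is disjunctive, it has the form
$e_1\le e_2\land\psi$. The guard has the same value $t$ under $\rho$ and under
every $\rho_i$. Use the induction hypothesis for $\psi$ and
$t\sqcap\bigsqcup_i a_i=\bigsqcup_i(t\sqcap a_i)$.

\item \emph{Application.} Use the two induction hypotheses, the definition of
$\approx$ at function types, and~\eqref{eq:app}.

\item \emph{Abstraction} $\lambda x^{\kappa'}.\psi:\kappa'\to\tau$. Consider the
monotone maps
\[
f(a)=\sem{\psi}\rho\{x\mapsto a\},\qquad
h_i(a)=\sem{\psi^\flat}\rho_i\{x\mapsto a\}.
\]
By the induction hypothesis, $a\approx_{\kappa'}(a_i)_i$ implies
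$f(a)\approx_\tau(h_i(a_i))_i$. If $\kappa'\to\tau$ is ordinary, this is the
claim, by the first line of~\eqref{eq:abs}. If it is special, then
$a\approx_{\kappa'}(a_i)_i$ means $a=\bigcup_i a_i$, by
Lemma~\ref{lem:basic}(b). So~\eqref{eq:hyp} holds, and the conclusion of
Lemma~\ref{lem:key} is the claim, by the second line of~\eqref{eq:abs}.

\item \emph{Fixpoint} $\mu x^\tau.\psi$. Define $f$ and $h_i$ by the same
equations. By the induction hypothesis, $\approx_\tau$ is closed under the map
$(a,(a_i)_i)\mapsto(f(a),(h_i(a_i))_i)$. By Lemma~\ref{lem:basic}(a), it is
closed under joins. Lemma~\ref{lem:lfp} gives
$\LFP(f)\approx_\tau(\LFP(h_i))_i$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:down}]
Let $\varphi:\star$ be closed, disjunctive and of order $n+1$. By
Lemma~\ref{lem:fund} with empty valuations, $\varphi^\flat$ is a closed formula
of type $\star$, and
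\[
\textstyle\sem{\varphi}=\bigsqcup_i\sem{\varphi^\flat}=\sem{\varphi^\flat}.
\]
Each binder $\mu x^\tau$ of $\varphi$ gives a binder $\mu x^{\tau^\flat}$ of
$\varphi^\flat$. The remaining fixpoints of $\varphi^\flat$ encode quantifiers
and have order $0$. By Lemma~\ref{lem:order}, $\varphi^\flat$ has order $n$.

It remains to bound the cost. Let $T$ be the largest size of the type of a
subformula of $\varphi$. By induction on subformulas, each such type has the
form $\kappa_1\to\cdots\to\kappa_r\to\tau_0$, where the $\kappa_j$ annotate
distinct $\lambda$-binders of that subformula, and $\tau_0$ is $\star$ or a
suffix of an annotation in $\varphi$. Hence $T=O(|\varphi|)$.

Every clause uses the translation of each immediate subformula exactly once, and
adds $O(T)$ symbols around them. The substitution in~\eqref{tr:abs} replaces an
occurrence of $k$ by $O(T)$ symbols. These contain no predicate variables, so no
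further substitution affects them. Thus $\varphi^\flat$ has
$O(T\,|\varphi|)=O(|\varphi|^2)$ symbols. It is computed in polynomial time by
finding the types of all subformulas and then traversing $\varphi$ once.
\end{proof}

\begin{remark}
The order of a formula counts only the types of its fixpoints, but the
translation does not exploit this convention. Every subformula of
$\varphi^\flat$ has either a type of order $0$, or a type $\tau^\flat$ where
$\tau$ is the type of a subformula of $\varphi$. So the order also drops by one
if all subformulas are counted.
\end{remark}

\begin{remark}
Disjunctivity is used only in the conjunction case of Lemma~\ref{lem:fund}, and
it is needed there. The formula
$(\lambda k.\,k\,0\land k\,1)\,(\lambda v.\true)$ is valid, whereas its
translation asks for an integer $u$ equal to both $0$ and $1$.
\end{remark}

\section{Related Work}
\label{sec:related}

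Theorem~\ref{th:main}, under the two assumptions noted after it, is due to
Asada, Katsura and Kobayashi~\cite{AKK}. So are the argument of
Section~\ref{sec:up} and the case distinction that opens
Section~\ref{sec:idea}. Their order-decreasing translation builds on Asada and
Kobayashi's translation from word grammars to tree grammars~\cite{AK20}. It
computes a separate reachability condition for each eliminated predicate
parameter, together with two further components for predicates passed inside
closures. In our translation, lexical scoping of $b$ and $\seq u$ does the work
of these components.

The closest precedent for our translation is Parys's order reduction for the
nonemptiness of higher-order grammars~\cite{Parys20}, later extended to parity
conditions~\cite{Parys21}. He removes trailing ground-type arguments by
declaring in advance whether each may be used, and replaces the corresponding
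variables by constants. For $\ell=0$, our two clauses express the same idea.
His grammars carry no data, and he makes a copy of each term for every
declaration, at a cost exponential in the arity. With integers there are
infinitely many declarations. We pass them as arguments, which also avoids all
copying, and we show that for disjunctive formulas a declaration need name at
most one tuple. The correctness proofs in \cite{AKK,AK20,Parys20,Parys21} are
operational and use explicit substitutions.

Logical relations are a standard tool~\cite{Plotkin80}, and relations of higher
arity were used by Sieber~\cite{Sieber92} to capture sequentiality in PCF. Our
relation is in that tradition. Its particular feature is that it expresses the
preservation of non-empty countable joins and the correspondence between source
and target at the same time, so that one induction proves both.

Order can also be lowered by turning functions into data. Pham, Ramsay and
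Ong~\cite{PRO18} defunctionalize higher-order constrained Horn clauses, using an
algebraic data type of closures. Within \muhflz{}, such an approach would
require coding closures as integers and verifying an interpreter for the codes.
Our translation involves no such coding, and keeps the recursive structure of
its input.

\section{Conclusion}
\label{sec:conc}

We have given a short proof that order-$n$ reachability games and
order-$(n+1)$ may-reachability are reducible to each other in polynomial time.
The order-decreasing translation applies to all disjunctive formulas without
preprocessing. The number of symbols in its output is at most quadratic in
general, and linear when types have bounded size. We have not implemented it,
and an experimental comparison with the translation of~\cite{AKK} remains to be
done.

\end{document}
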